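\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\onab}{\overline{\nabla}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Boltzmann and Landau distances]{Boltzmann and Landau Distances: Convergence in the Grazing Collision Limit}
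\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spatially homogeneous Boltzmann and Landau equations are gradient flows of the entropy for two least-action distances, one nonlocal and one local. The grazing collision limit turns the first equation into the second. For the underlying geometries only a lower bound on the action was available. We prove that the Boltzmann distance converges to the Landau distance for soft potentials $-4<\gamma<0$, a range which contains the Coulomb exponent. For arbitrary grazing kernels we obtain $\Gamma$-convergence. For kernels without angular cutoff we obtain uniform convergence on compact classes of measures, hence Gromov--Hausdorff convergence, as well as convergence of geodesics and of minimizing movement steps. The main tool is a version, on collision spheres, of the exact nonlocalization of Slep\v{c}ev and Warren.
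\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Summary of Results}

We compare two distances between velocity distributions, each defined as the least action needed to deform one distribution into another by binary collisions. Both are modelled on the Benamou--Brenier formula \cite{BB} for the Wasserstein distance $W_2$. Collisions conserve momentum and energy, so we work on
\[
\cP:=\Big\{\mu\text{ a probability measure on }\R^3\;:\;\int v\,d\mu=0,\ \int|v|^2d\mu=3\Big\}.
\]

A collision with parameter $\sigma\in\Sp$ replaces two velocities $v,v_*$ by
\[
v'=\frac{v+v_*}2+\frac{|z|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|z|}2\sigma,\qquad z:=v-v_*.
\]
It occurs at rate $B_\eps=|z|^\gamma b_\eps(\cos\theta)$, where $\theta$ is the angle between $z$ and $\sigma$. We use the usual abbreviations $f_*=f(v_*)$, $f'=f(v')$, $f'_*=f(v'_*)$. Set $\onab\varphi:=\varphi'+\varphi_*'-\varphi-\varphi_*$, and let $\Lambda(a,b)=(a-b)/(\log a-\log b)$ be the logarithmic mean. The \emph{Boltzmann distance} of Erbar \cite{Erbar} is given formally by
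\begin{equation}\label{eq:WB}
\cW_\eps^2(\mu_0,\mu_1)=\inf\frac14\int_0^1\!\!\iiint V_t^2\,\Lambda(ff_*,f'f_*')\,B_\eps\,d\sigma\,dv\,dv_*\,dt.
\end{equation}
The infimum runs over curves $f_t$ from $\mu_0$ to $\mu_1$ and velocities $V_t(v,v_*,\sigma)$ satisfying the nonlocal continuity equation
\[
\frac{d}{dt}\int\varphi f_t\,dv=\frac14\iiint V_t\,\onab\varphi\;\Lambda(ff_*,f'f_*')\,B_\eps\,d\sigma\,dv\,dv_*.
\]
The choice $V=-\onab\log f$ gives the Boltzmann equation.

The local counterpart of $\onab\varphi$ is $q_\varphi:=z\times(\nabla\varphi(v)-\nabla\varphi(v_*))$. The \emph{Landau distance} of Carrillo, Delgadino, Desvillettes and Wu \cite{CDDW} is
\begin{equation}\label{eq:WL}
\cW_0^2(\mu_0,\mu_1)=\inf\frac12\int_0^1\!\!\iint|V_t|^2|z|^\gamma ff_*\,dv\,dv_*\,dt,
\end{equation}
where now $V_t(v,v_*)\in\R^3$ and $\frac d{dt}\int\varphi f_t=\frac12\iint V_t\cdot q_\varphi\,|z|^\gamma ff_*$. The choice $V=-q_{\log f}$ gives the Landau equation. In both cases the equation is the gradient flow of $\cH(f)=\int f\log f$.

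In the \emph{grazing collision limit} $\eps\to0$, the kernel $b_\eps$ concentrates at $\theta=0$, and solutions of the Boltzmann equation converge to solutions of the Landau equation. Carrillo, Delgadino and Wu \cite{CDW} gave a variational proof of this, which includes a lower bound for the limit of the Boltzmann actions. That leaves the question of whether $\cW_\eps\to\cW_0$. The answer does not follow from the convergence of the flows: in discrete transport there are examples where the flows converge and the distances do not converge to the expected limit \cite{GKM}.

We answer the question for soft potentials. Our first result holds for every grazing family of kernels, with or without cutoff, and in particular for the screened Coulomb kernel.

\begin{thm}\label{thm:gamma}
Let $-4<\gamma<0$, and suppose that $(b_\eps)$ satisfies Assumption \ref{ass:b} (i--ii). Let $\mu_0,\mu_1\in\cP$.
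\begin{enumerate}[(i)]
\item If $\mu_i^\eps\in\cP$ converge narrowly to $\mu_i$ for $i=0,1$, then
\[
\cW_0(\mu_0,\mu_1)\le\liminf_{\eps\to0}\cW_\eps(\mu_0^\eps,\mu_1^\eps).
\]
\item Suppose that $\gamma\ge-2$, or that $\mu_0$ has a finite fourth moment. Then there are $\mu_i^\eps\in\cP$ converging narrowly to $\mu_i$ such that
\[
\lim_{\eps\to0}\cW_\eps(\mu_0^\eps,\mu_1^\eps)=\cW_0(\mu_0,\mu_1).
\]
\end{enumerate}
\end{thm}

When the kernels are singular at $\theta=0$, the endpoints can be kept fixed. Put $k:=4+|\gamma|$. Let $\cP_*$ be the set of $\mu\in\cP$ which have a finite moment of order $k$ and are not carried by a line. We give $\cP_*$ the topology of the Wasserstein distance $W_k$.

\begin{thm}\label{thm:uniform}
Let $-4<\gamma<0$, and suppose that $(b_\eps)$ satisfies Assumption \ref{ass:b} (i--iii). Then
\[
\lim_{\eps\to0}\cW_\eps(\mu_0,\mu_1)=\cW_0(\mu_0,\mu_1)<\infty\qquad\text{for all }\mu_0,\mu_1\in\cP_*.
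\]
The convergence is uniform on $\mathcal K\times\mathcal K$ for every compact $\mathcal K\subset\cP_*$. In particular, $(\mathcal K,\cW_\eps)$ converges to $(\mathcal K,\cW_0)$ in the Gromov--Hausdorff sense.
\end{thm}

An example of such a set is $\mathcal K=\{\mu\in\cP:\cH(\mu)\le L,\ \int|v|^{k+1}d\mu\le L\}$. The theorem also allows singular measures, including atomic ones. No regularity, entropy bound or higher moment is imposed on the competing curves.

The variational problems attached to the distances converge as well. Below, $\cA_\eps$ denotes the action of a curve (Definition \ref{def:action}).

\begin{cor}\label{cor:geo}
Under the hypotheses of Theorem \ref{thm:uniform}, let $\mu_0\in\cP_*$ and $\eps_n\to0$.
\begin{enumerate}[(i)]
\item Let $\mu_1\in\cP_*$, and let $\mu^n$ be curves from $\mu_0$ to $\mu_1$ with $\cA_{\eps_n}(\mu^n)\le\cW^2_{\eps_n}(\mu_0,\mu_1)+o(1)$. Then a subsequence converges narrowly, at every time, to a minimizing Landau geodesic.
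\item Let $\cH(\mu_0)<\infty$, $\tau>0$, and $J_\eps:=\cH+\frac1{2\tau}\cW_\eps^2(\mu_0,\cdot)$. Then $\inf_\cP J_{\eps_n}\to\min_\cP J_0$. Every sequence of $o(1)$-minimizers of $J_{\eps_n}$ has a subsequence converging narrowly to a minimizer of $J_0$.
\end{enumerate}
\end{cor}

The substance of these results is the upper bound, proved in Section \ref{sec:upper}. The action is not convex in $f$, so it need not decrease under mollification. The weight $|z|^\gamma$ is singular at zero and degenerate at infinity. Moreover, no particle can be moved without moving a partner. We regularize a Landau curve in a way that respects these features, and then pass from the local to the nonlocal action by the identity of Section \ref{sec:exact}. Section \ref{sec:metric} gives a modulus of continuity for $\cW_\eps$ that is uniform in $\eps$, which restores the original endpoints. The lower bound and the proofs of the statements above are in Section \ref{sec:lower}.

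We do not obtain a rate of convergence, and we do not treat the borderline exponents $\gamma=0$ and $\gamma=-4$. For the screened Coulomb kernel, which has an angular cutoff, we prove Theorem \ref{thm:gamma} but not Theorem \ref{thm:uniform}.

\subsection{Related work}

\subsubsection{Collision distances and the grazing limit}
Erbar introduced \eqref{eq:WB} for cutoff kernels in \cite{Erbar}, building on his nonlocal transportation distances for jump processes \cite{Erbar14}. The distance \eqref{eq:WL} comes from \cite{CDDW}, where it is written with the projection onto $z^\perp$ in place of the cross product. The two forms differ by a rotation of $V$. The grazing limit of the equations was established in \cite{DL,Des92,Vil98,AV}, among other works; see \cite{DH} for recent extensions to other kinetic models.

The closest earlier work is \cite{CDW}, which considers \eqref{eq:WB} for soft potentials and proves lower bounds for the limits of the entropy dissipation and of the metric derivative. Theorem \ref{thm:gamma}(i) is a version of the latter bound, and we claim no novelty for its idea. To our knowledge, no matching upper bound was known for any $\gamma$.

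\subsubsection{From nonlocal to local transport}
Gigli and Maas \cite{GM} proved that discrete transportation distances on the torus converge to $W_2$. Slep\v{c}ev and Warren \cite{SW} proved the analogous statement, with error bounds, for jump kernels on $\R^d$. We take three ideas from \cite{SW}.
\begin{itemize}
\item After convolution with a primitive of the jump kernel, a local flux becomes \emph{exactly} a nonlocal one. Lemma \ref{lem:exact} is the adjoint of this identity, moved to the sphere.
\item Convolution with the Laplace kernel makes any measure log-Lipschitz, so that the logarithmic mean is comparable to either of its arguments.
\item An algebraic singularity of the kernel allows one to sum costs over dyadic scales.
\end{itemize}
The mollification inequality and the Hamilton--Jacobi duality of \cite{SW} rest on convexity of the action, and we do not use them.

\subsubsection{Other related work}
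That Gaussian smoothing commutes with the Landau gradient was exploited by Toscani and Villani \cite{TV}. The algebra in Lemmas \ref{lem:lift} and \ref{lem:coercive} is adapted from the entropy dissipation estimates of Desvillettes and Villani \cite{DV} and Desvillettes \cite{Des15}.

\section{Preliminaries}

Throughout, $-4<\gamma<0$ and $\br v=(1+|v|^2)^{1/2}$. Constants $C,c>0$ may depend on $\gamma$ and on the constants in Assumption \ref{ass:b}, but never on $\eps$. We write $M=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $m=\pi^{-3/2}e^{-|v|^2}$. Let $e_1,\dots,e_5$ be an orthonormal basis of $\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$ in $L^2(m)$, and let $\Pi$ be the orthogonal projection onto this space. Both $\onab\varphi$ and $q_\varphi$ are unchanged when $\varphi$ is replaced by $\varphi-\Pi\varphi$.

\subsection{Collision structure: angular kernel, spheres, gradients}

\begin{assumption}[Angular kernel]\label{ass:b}
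For $\eps\in(0,1]$, the function $b_\eps(\cos\theta)\ge0$ is measurable, vanishes for $\theta>\pi/2$, and satisfies:
\begin{enumerate}[(i)]
\item Normalization: $\int_{\Sp}\theta^2b_\eps\,d\sigma=16$.
\item Concentration: $\int_{\theta>\alpha}\theta^2b_\eps\,d\sigma\to0$ as $\eps\to0$, for every $\alpha>0$.
\end{enumerate}
Where indicated, we also require:
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item Singularity: there are $s\in(0,2)$ and $c_0>0$ such that $\int_{\theta\le\alpha}\theta^2b_\eps\,d\sigma\ge c_0\alpha^{2-s}$ for all $\alpha,\eps\in(0,1]$.
\end{enumerate}
\end{assumption}

The standard scaling $b_\eps\sin\theta=\eps^{-3}\beta(\theta/\eps)$ satisfies (i--iii) if $\beta$ is supported in $[0,\pi/2]$, suitably normalized, and at least $c\theta^{-1-s}$ near zero. The screened Coulomb kernel, for which $b_\eps\sin\theta$ is a multiple of $\theta^{-3}\mathbf 1_{\eps\le\theta\le\pi/2}$, satisfies (i--ii).

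Put $x=(v+v_*)/2$, $r=|z|$ and $\omega=z/r$, so that $dv\,dv_*=r^2\,dr\,dx\,d\omega$. A collision fixes $(x,r)$ and replaces $\omega$ by $\sigma$. We call the set of pairs with given $(x,r)$ a \emph{collision sphere}, and write $\nabla_S$, $\divv_S$ for the gradient and divergence in $\omega\in\Sp$. With $\Phi:=\varphi(v)+\varphi(v_*)$ we have
\begin{equation}\label{eq:sphere}
\onab\varphi=\Phi(\sigma)-\Phi(\omega),\qquad q_\varphi=2z\times\nabla_z\Phi=2\omega\times\nabla_S\Phi .
\end{equation}
For $\varphi\in L^2_{loc}$ the second formula defines $q_\varphi$ as a distribution. If $\nabla\varphi$ is bounded and Lipschitz, then
\begin{equation}\label{eq:basic}
|q_\varphi|\le C_\varphi\min(|z|,|z|^2),\qquad|\onab\varphi|\le C_\varphi\,\theta\min(|z|,|z|^2).
\end{equation}

\subsection{Action and distances}

For $\mu\in\cP$, let $\mu^1=B_\eps\,\mu\otimes\mu\otimes d\sigma$ on $\{v\ne v_*\}\times\Sp$. Let $\mu^2$ be its image under the involution $(v,v_*,\sigma)\mapsto(v',v_*',\omega)$. Set $\Lambda_\mu:=\Lambda(\frac{d\mu^1}{d\pi},\frac{d\mu^2}{d\pi})\,\pi$ with $\pi=\mu^1+\mu^2$. If $\mu$ has density $f$, this is the measure $\Lambda(ff_*,f'f'_*)B_\eps\,d\sigma\,dv\,dv_*$. Define
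\[
\cE^\eps_\mu(\varphi):=\frac14\int|\onab\varphi|^2\,d\Lambda_\mu\quad(\eps>0),\qquad\cE^0_\mu(\varphi):=\frac12\iint_{v\ne v_*}|z|^\gamma|q_\varphi|^2\,d\mu\,d\mu_* .
\]
We use only that $\Lambda$ is symmetric, nondecreasing and $1$-homogeneous, and that $\min(a,b)\le\Lambda(a,b)\le(a+b)/2$.

\begin{defn}\label{def:action}
Let $\eps\ge0$. The \emph{action} $\cA_\eps(\mu)$ of a narrowly continuous curve $(\mu_t)_{t\in[0,1]}$ is the least $A\in[0,\infty]$ such that
\begin{equation}\label{eq:dual}
\Big|\int_0^1\!\!\int\partial_t\varphi_t\,d\mu_t\,dt\Big|^2\le A\int_0^1\cE^\eps_{\mu_t}(\varphi_t)\,dt\qquad\text{for all }\varphi\in C_c^\infty((0,1)\times\R^3).
\end{equation}
We let $\cW_\eps^2(\mu_0,\mu_1)$ be the infimum of $\cA_\eps$ over curves in $\cP$ from $\mu_0$ to $\mu_1$.
\end{defn}

By the Riesz representation theorem, $\cA_\eps(\mu)$ is the minimum of the integral in \eqref{eq:WB} or \eqref{eq:WL} over all velocities $V$ which drive the curve. So this is the usual definition, in dual form. The triangle inequality follows by concatenating curves, and \eqref{eq:basic} shows that $\cW_\eps$ separates points.

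In particular, suppose that a curve has bounded second moments and $\cA_0(\mu)<\infty$. Then there is a velocity $V$ such that $t\mapsto\int\varphi\,d\mu_t$ is absolutely continuous for $\varphi\in C_c^\infty$, and
\begin{equation}\label{eq:V}
\frac d{dt}\int\varphi\,d\mu_t=\frac12\iint V_t\cdot q_\varphi\,|z|^\gamma d\mu_t\,d\mu_{t*},\qquad a_t^2:=\frac12\iint|V_t|^2|z|^\gamma d\mu_t\,d\mu_{t*},
\end{equation}
with $\int_0^1a_t^2\,dt=\cA_0(\mu)$. By cutoff, mollification and \eqref{eq:basic}, this extends to all bounded $\varphi$ with bounded Lipschitz gradient.

\begin{rem}
One may instead allow all curves with second moments at most $E$, for a fixed $E\ge3$. Theorems \ref{thm:gamma} and \ref{thm:uniform} are unchanged. Indeed, the curves we construct lie in $\cP$, our lower bound uses only an energy bound, and Landau curves stay in $\cP$ by Lemma \ref{lem:moments}.
\end{rem}

We need the spectral gap of the linearized Boltzmann operator with constant kernel (see \cite{WCU}, or \cite[Theorem 1.1]{Mouhot}):
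\begin{equation}\label{eq:WCU}
\|\varphi-\Pi\varphi\|_{L^2(m)}^2\le C\iiint|\onab\varphi|^2\,m\,m_*\,d\sigma\,dv\,dv_*,\qquad\varphi\in L^2(m).
\end{equation}

\begin{lemma}[uniform gap]\label{lem:gap}
For all $\eps>0$ and $\varphi\in C_c^\infty(\R^3)$, we have $\|\varphi-\Pi\varphi\|_{L^2(m)}^2\le C\,\cE^\eps_M(\varphi)$.
\end{lemma}

\begin{proof}
For $\ell\ge1$, Laplace's formula for the Legendre polynomials gives
\[
|P_\ell(\cos\theta)|\le\frac1\pi\int_0^\pi(1-\sin^2\theta\sin^2u)^{\ell/2}du\le1-\tfrac14\sin^2\theta.
\]
Hence $\int b_\eps(1-P_\ell)\,d\sigma\ge c$, by Assumption \ref{ass:b}(i). Expanding $\Phi$ in spherical harmonics and using the Funk--Hecke formula, we get on each collision sphere
\[
\iint b_\eps|\Phi(\sigma)-\Phi(\omega)|^2d\sigma\,d\omega\ge c\iint|\Phi(\sigma)-\Phi(\omega)|^2d\sigma\,d\omega.
\]
The functions $MM_*$ and $mm_*$ are constant on collision spheres, and $|z|^\gamma MM_*\ge c\,mm_*$. The claim follows from \eqref{eq:WCU}.
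\end{proof}

\subsection{Convolutions}

We use two kernels. The first is the Laplace kernel $K=ce^{-2|v|}$, normalized so that $K\in\cP$. With $K_h=h^{-3}K(\cdot/h)$ we have $|\nabla K_h|\le2K_h/h$. Hence, as in \cite{SW},
\begin{equation}\label{eq:loglip}
|\nabla\log(K_h*\mu)|\le2/h\qquad\text{for every probability measure }\mu.
\end{equation}
The second is the Gaussian $G_h$ of covariance $h^2I$. It almost contracts the Landau form, in spite of the singular weight.

\begin{lemma}\label{lem:gauss}
There is a bounded function $\kappa:(0,\infty)\to(0,\infty)$, with $\kappa(\rho)\to1$ as $\rho\to\infty$, such that the following holds. If $h\in(0,1)$, $\varphi\in L^2(m)$ and $q_\varphi\in L^2_{loc}$, then for $z\neq0$
\[
|z|^\gamma|q_{G_h*\varphi}|^2\le\kappa(|z|/h)\;(G_h\otimes G_h)*\big(|z|^\gamma|q_\varphi|^2\big).
\]
\end{lemma}

\begin{proof}
Fix a point $(x,z)$ at which the right side is finite. Let $\mathcal G(y,w)$ be the kernel $G_h\otimes G_h$ centred there, in the coordinates $(x,z)$. It is a Gaussian in $y$ times a multiple of $\exp(-|w-z|^2/4h^2)$. Convolution with a radial function commutes with $z\times\nabla_z$. So \eqref{eq:sphere} gives $q_{G_h*\varphi}(x,z)=\int\mathcal Gq_\varphi$, and therefore
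\[
|q_{G_h*\varphi}|^2\le\int\mathcal G|w|^{|\gamma|}\cdot\int\mathcal G|w|^\gamma|q_\varphi|^2.
\]
For $\rho\ge1$ we can thus take $\kappa(\rho)=\E|e+\sqrt2N/\rho|^{|\gamma|}$, where $|e|=1$ and $N$ is a standard Gaussian vector.

Now let $|z|<h$. The function $q_\varphi(y,\cdot)$ is even, and has mean zero on each sphere centred at the origin. The kernel $\mathcal G$ is radial in $w$, except for the factor $e^u$ with $u=z\cdot w/2h^2$. In $\int\mathcal Gq_\varphi$ we may therefore replace $e^u$ by $\cosh u-1$, which lies between $0$ and $\frac12u^2\cosh u$. Since $|q_\varphi|$ is even, we obtain
\[
|q_{G_h*\varphi}|^2\le\Big(\frac{|z|^2}{8h^4}\int\mathcal G|w|^2|q_\varphi|\Big)^2\le C|z|^4h^{|\gamma|-4}\int\mathcal G|w|^\gamma|q_\varphi|^2.
\]
So for $\rho<1$ we can take $\kappa(\rho)=C\rho^{4+\gamma}$.
\end{proof}

\section{Exact Nonlocalization}\label{sec:exact}

\subsection{An identity on the sphere}

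Let $b(\cos\theta)\ge0$ vanish for $\theta>\alpha$, where $\alpha\le\pi/2$. Suppose that $w_b:=\int b\,(1-\cos\theta)\,d\sigma\in(0,\infty)$. Define
\[
\zeta(t):=\int_{-1}^tb(u)\,du,\qquad\cZ_b\Phi(\omega):=\frac1{w_b}\int_{\Sp}\zeta(\omega\cdot\sigma)\Phi(\sigma)\,d\sigma.
\]
Fubini's theorem gives $\int\zeta(\omega\cdot\sigma)\,d\sigma=w_b$. Thus $\cZ_b$ is a self-adjoint averaging operator over caps of radius $\alpha$. Any two such operators commute, since they are diagonal in spherical harmonics.

\begin{lemma}[exact nonlocalization]\label{lem:exact}
For $\Phi\in C^1(\Sp)$,
\begin{equation}\label{eq:exact}
\nabla_S\cZ_b\Phi(\omega)=\frac1{w_b}\int b(\omega\cdot\sigma)\big(\Phi(\sigma)-\Phi(\omega)\big)\big(\sigma-(\omega\cdot\sigma)\omega\big)\,d\sigma.
\end{equation}
Consequently,
\begin{equation}\label{eq:exactCS}
|\nabla_S\cZ_b\Phi(\omega)|^2\le\frac1{w_b}\int b(\omega\cdot\sigma)\,|\Phi(\sigma)-\Phi(\omega)|^2\,d\sigma.
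\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $b$ is bounded. The spherical gradient of $\zeta(\omega\cdot\sigma)$ in $\omega$ is $b(\omega\cdot\sigma)(\sigma-(\omega\cdot\sigma)\omega)$. Its integral in $\sigma$ vanishes by symmetry, so we may subtract $\Phi(\omega)$ from $\Phi(\sigma)$. This gives \eqref{eq:exact}. For general $b$, apply this to $\min(b,n)$. Both $\cZ_b\Phi$ and the right side of \eqref{eq:exact} are then obtained as uniform limits, the latter because the integrand is $O(\theta^2b)$.

For a unit vector $e\perp\omega$ we have $\int b\,(e\cdot\sigma)^2d\sigma=\frac12\int b\sin^2\theta\,d\sigma\le w_b$. The Cauchy--Schwarz inequality now gives \eqref{eq:exactCS}.
\end{proof}

\subsection{From the Boltzmann form to the Landau form}

The constant in \eqref{eq:exactCS} is asymptotically sharp, which gives the following.

\begin{prop}\label{prop:weak}
Suppose that Assumption \ref{ass:b} (i--ii) holds, and let $g\in\cP$ be a continuous positive density. Let $\eps_n\to0$, and let $\varphi_n$ be smooth functions with $\cE^{\eps_n}_g(\varphi_n)\le1$ which converge weakly to $\varphi$ in $L^2(m)$. Then $q_\varphi\in L^2_{loc}$ and $\cE^0_g(\varphi)\le1$.
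\end{prop}

\begin{proof}
Choose $\alpha_n\to0$ so slowly that $b_n:=b_{\eps_n}\mathbf 1_{\theta\le\alpha_n}$ satisfies $w_{b_n}\to8$. Let $Q=\{|v|^2+|v_*|^2\le L\}$, which is a compact union of collision spheres. Uniformly on $Q$ and for $\theta\le\alpha_n$, we have $\Lambda(gg_*,g'g'_*)\ge(1-o(1))gg_*$. Put $q^n:=2\omega\times\nabla_S\cZ_{b_n}\Phi_n$. By \eqref{eq:exactCS},
\[
\frac12\iint_Q|z|^\gamma|q^n|^2gg_*\le\frac{8+o(1)}{w_{b_n}}\,\cE^{\eps_n}_g(\varphi_n)\le1+o(1).
\]
On $L^2(Q)$, the operators $\cZ_{b_n}$ are self-adjoint contractions which converge strongly to the identity. Hence $\cZ_{b_n}\Phi_n\rightharpoonup\Phi$, and $q^n\to q_\varphi$ in distributions on the interior of $Q$. We conclude by weak lower semicontinuity, and then let $L\to\infty$.
\end{proof}

For singular kernels we also need a bound at fixed $\eps$.

\begin{lemma}\label{lem:sphereflux}
Suppose that Assumption \ref{ass:b} (i--iii) holds. Let $\alpha\in(0,1]$, and let $F>0$ satisfy $|\nabla_S\log F|\le2/\alpha$ on $\Sp$. For $\Phi\in C^1(\Sp)$, put
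\[
D:=\iint b_\eps\,|\Phi(\sigma)-\Phi(\omega)|^2\Lambda(F(\omega),F(\sigma))\,d\sigma\,d\omega.
\]
Then every Lipschitz tangent field $Y$ satisfies
\[
\Big|\int Y\cdot\nabla_S\Phi\,d\omega\Big|^2\le C\alpha^{s-2}D\int\frac{|Y|^2+\alpha^2|\divv_SY|^2}F\,d\omega.
\]
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^2(F\,d\omega)$. Put $\alpha_n=2^{-n}\alpha$, and let $\cZ_n$ be the operator associated with $b_\eps\mathbf 1_{\theta\le\alpha_n}$. The function $F$ changes by a factor of at most $e^2$ over a distance $\alpha$. So \eqref{eq:exactCS} and Assumption \ref{ass:b}(iii) give
\begin{equation}\label{eq:Zn}
\|\nabla_S\cZ_n\Phi\|^2\le C\alpha_n^{s-2}D.
\end{equation}
We also have $\|\Psi-\cZ_n\Psi\|\le C\alpha_n\|\nabla_S\Psi\|$ for all $\Psi\in C^1$. To see this, write $\Psi(\sigma)-\Psi(\omega)$ as an integral along the geodesic from $\omega$ to $\sigma$. Then apply Jensen's inequality, and use that the geodesic flow preserves the uniform measure on the unit tangent bundle.

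Since the operators commute,
\[
\cZ_{n+1}-\cZ_n=(1-\cZ_n)\cZ_{n+1}-(1-\cZ_{n+1})\cZ_n .
\]
Hence $\|(\cZ_{n+1}-\cZ_n)\Phi\|\le C\alpha_n^{s/2}D^{1/2}$. As $\cZ_n\Phi\to\Phi$ uniformly, summation gives $\|\Phi-\cZ_0\Phi\|\le C\alpha^{s/2}D^{1/2}$. Finally,
\[
\int Y\cdot\nabla_S\Phi=\int Y\cdot\nabla_S\cZ_0\Phi-\int(\Phi-\cZ_0\Phi)\divv_SY,
\]
and we apply the Cauchy--Schwarz inequality and \eqref{eq:Zn}.
\end{proof}

\section{Metric structure of the $\cW_\eps$ distances}\label{sec:metric}

In this section Assumption \ref{ass:b} (i--iii) is in force. For $\mu\in\cP$, let $N_\mu:=3I-\int v\otimes v\,d\mu$, and let $n(\mu)\ge0$ be its smallest eigenvalue. Then $n(\mu)>0$ exactly when $\mu$ is not carried by a line.

\subsection{Realizing a one-particle flux by collisions}

We first find a Landau velocity which produces a prescribed motion of single particles, with the recoil of their partners included.

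\begin{lemma}\label{lem:lift}
Let $f\in\cP$ be a positive density with $n(f)>0$. Let $j/f\in L^2(f;\R^3)$, with $\int j=0$ and $\int v\cdot j=0$. Then there is a matrix $S$, with $|S|\le\sqrt3\,n(f)^{-1}\|j/f\|_{L^2(f)}$, such that the field $\xi:=N_f^{-1}(j/f-Sv)$ satisfies
\[
\int j\cdot\nabla\varphi\,dv=\iint\big(\xi(v)\times v_*\big)\cdot q_\varphi\;ff_*\,dv\,dv_*\qquad\text{for all }\varphi\in C_c^\infty(\R^3).
\]
\end{lemma}

\begin{proof}
Let $\E$ denote expectation for independent $v,v_*$ of law $f$. Put
\[
H=\{\xi\in L^2(f;\R^3):\E\xi=0,\ \E\,v\cdot\xi=0\},\qquad S_\xi=\E\,\xi\otimes v,\qquad\mathcal L\xi=N_f\xi+S_\xi v.
\]
The operator $\mathcal L$ maps $H$ into itself, since $\E\mathcal L\xi=0$ and $\E\,v\cdot\mathcal L\xi=3\tr S_\xi=0$. It is bounded, and
\[
\E\,\xi\cdot\mathcal L\xi=\E\,\xi\cdot N_f\xi+|S_\xi|^2\ge n(f)\,\E|\xi|^2.
\]
By the Lax--Milgram lemma there is $\xi\in H$ with $\mathcal L\xi=j/f$ and $\|\xi\|_{L^2(f)}\le\|j/f\|_{L^2(f)}/n(f)$. Take $S=S_\xi$.

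With $u=\nabla\varphi$, we have $q_\varphi=v\times u+v_*\times u_*-v_*\times u-v\times u_*$. The first two terms are orthogonal to $\xi\times v_*$, because $\E v_*=0$ and $\E\xi=0$. For the other two, the identity $(a\times b)\cdot(c\times d)=(a\cdot c)(b\cdot d)-(a\cdot d)(b\cdot c)$ gives
\[
\E\,(v_*\times\xi)\cdot(v_*\times u)=\E\,u\cdot N_f\xi,\qquad\E\,(v_*\times\xi)\cdot(v\times u_*)=\E\,u\cdot S_\xi v,
\]
where the second formula uses $\E\,v\cdot\xi=0$. The sum of the two terms is $\E\,u\cdot\mathcal L\xi=\int j\cdot\nabla\varphi$.
\end{proof}

\begin{lemma}\label{lem:tensor}
Let $f$ and $j$ be as in Lemma \ref{lem:lift}, and locally Lipschitz. Suppose that $n(f)\ge1/L$, $\int|v|^kf\le L$, and $|\nabla\log f|\le2/h$ for some $h\in(0,1]$. Put
\[
I:=\int\br v^{k-2}\,\frac{|j|^2+h^2|\nabla j|^2}f\,dv.
\]
Then $|\int j\cdot\nabla\varphi|^2\le C_L\,h^{s-2}I\,\cE^\eps_f(\varphi)$ for all $\eps>0$ and $\varphi\in C_c^\infty(\R^3)$.
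\end{lemma}

\begin{proof}
By Lemma \ref{lem:lift} and \eqref{eq:sphere},
\[
\int j\cdot\nabla\varphi=\iint Y\cdot\nabla_S\Phi\,dv\,dv_*,\qquad Y:=2ff_*\,(\xi\times v_*)\times\omega.
\]
On the collision sphere $(x,r)$ take $F=ff_*$ and $\alpha=h/\br z$. Then $|\nabla_S\log F|\le2|z|/h\le2/\alpha$. Since $f\xi=N_f^{-1}(j-fSv)$ and $|S|\le C_LI^{1/2}$, we have
\[
|Y|+\alpha|\divv_SY|\le C_L\br{v_*}f_*\big(|j|+h|\nabla j|+I^{1/2}\br vf\big).
\]
Apply Lemma \ref{lem:sphereflux} on each sphere, and then the Cauchy--Schwarz inequality in $(x,r)$. This gives
\[
\Big|\int j\cdot\nabla\varphi\Big|^2\le C\,\cE^\eps_f(\varphi)\iint|z|^{|\gamma|}\alpha^{s-2}\,\frac{|Y|^2+\alpha^2|\divv_SY|^2}{ff_*}\,dv\,dv_*.
\]
As $|z|^{|\gamma|}\alpha^{s-2}\le Ch^{s-2}\br v^{k-2}\br{v_*}^{k-2}$, the last integral is at most $C_Lh^{s-2}I$.
\end{proof}

\subsection{A modulus of continuity uniform in $\eps$}

\begin{prop}\label{prop:holder}
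For each $L$ there are $\rho_L,C_L>0$ with the following property. Let $\mu_0,\mu_1\in\cP$, with $n(\mu_0)\ge1/L$, $\int|v|^kd\mu_0\le L$ and $W_k(\mu_0,\mu_1)\le\rho_L$. Then
\[
\cW_\eps(\mu_0,\mu_1)\le C_LW_k(\mu_0,\mu_1)^{s/2}\qquad\text{for all }\eps\in(0,1].
\]
\end{prop}

\begin{proof}
Let $X_0,X_1$ be an optimal coupling, and put $\rho=\|X_0-X_1\|_{L^k}$, which we may assume positive. Let $Z$ be independent of $(X_0,X_1)$, with density $K$. For $p\in[0,1]$, let $\widehat X_p$ be $(1-p)X_0+pX_1$, multiplied by the constant that makes its second moment equal to $3$. For $0\le h\le\rho$, let $f_{p,h}\in\cP$ be the law of
\[
X+hZ,\qquad X:=\sqrt{1-h^2}\,\widehat X_p.
\]
For small $\rho_L$ these variables lie within $C_L\rho$ of $X_0$ in $L^k$. So the measures $f_{p,h}$ satisfy the bounds on $n$ and on the $k$-th moment, with $2L$ in place of $L$. For $h>0$ they also satisfy \eqref{eq:loglip}.

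Along a $C^1$ path $(p_t,h_t)$ with $h_t>0$ we have $\partial_tf+\divv j=0$, where
\[
j(v)=\E\Big[\Big(\dot X+\dot h\,\frac{v-X}h\Big)K_h(v-X)\Big].
\]
Since the path stays in $\cP$, we have $\int j=0$ and $\int v\cdot j=0$. Moreover,
\[
|j|+h|\nabla j|\le C\,\E\big[\big(|\dot X|+|\dot h|\br{(v-X)/h}\big)K_h(v-X)\big].
\]
The Cauchy--Schwarz and H\"older inequalities give
\[
I\le C\,\E\big[\br{X+hZ}^{k-2}(|\dot X|+|\dot h|\br Z)^2\big]\le C_L(\rho^2\dot p^2+\dot h^2).
\]
By Lemma \ref{lem:tensor}, the action of the path is at most $C_L\int_0^1h^{s-2}(\rho^2\dot p^2+\dot h^2)\,dt$.

Now use the three paths $(0,\rho t^{2/s})$, $(t,\rho)$ and $(1,\rho(1-t)^{2/s})$. Each is narrowly continuous on $[0,1]$ and has action at most $C_L\rho^s$. Together they join $\mu_0$ to $\mu_1$.
\end{proof}

\section{Upper bound: regularization of Landau curves}\label{sec:upper}

In this section we only use Assumption \ref{ass:b} (i--ii). Given a Landau curve, we pull its fast particles into a ball, smooth with a Gaussian, and add a small, nearly Maxwellian background. The background restores the conservation laws. It also supplies the collision partners needed to correct the errors made at large velocities.

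\begin{prop}\label{prop:upper}
Let $(\mu_t)$ be a curve in $\cP$ with $\cA_0(\mu)<\infty$. If $\gamma<-2$, suppose that $\mu_0$ has a finite fourth moment. Then there are curves $(g^n_t)$ in $\cP$ such that:
\begin{enumerate}[(i)]
\item $\limsup_{n\to\infty}\limsup_{\eps\to0}\cA_\eps(g^n)\le\cA_0(\mu)$;
\item for $i=0,1$ we have $W_p(g_i^n,\mu_i)\to0$, for each $p\ge2$ such that $\mu_i$ has a finite $p$-th moment;
\item $\limsup_{n\to\infty}\cH(g^n_1)\le\cH(\mu_1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V$ and $a_t$ be as in \eqref{eq:V}. Constants in this proof may depend on the curve, but not on $t$. By the energy bound if $\gamma\ge-2$, and by Lemma \ref{lem:moments} if $\gamma<-2$,
\begin{equation}\label{eq:tail}
\mu_t(|v|\ge\rho)\le C\br\rho^{-|\gamma|-(\gamma+2)_+}\qquad\text{for all }\rho\ge0.
\end{equation}

\smallskip
\emph{Step 1: the regularized curve.}
Fix a smooth concave $\chi:[0,\infty)\to[0,\infty)$ which is the identity on $[0,1]$ and constant on $[2,\infty)$. For $R\ge1$ put $Tv=R\chi(|v|/R)\,v/|v|$. Then $T$ is the identity on the ball $B_R$, $|Tv|\le\min(|v|,2R)$, and $\|DT\|\le1$. Also $DT$ is Lipschitz, uniformly in $R$. For $\delta,h\in(0,\frac12]$ define
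\[
\lambda_t:=G_h*(T_\#\mu_t),\qquad\varrho_t:=M+\frac{1-\delta}\delta\sum_{i=1}^5\Big(\int e_i\,(M-\lambda_t)\Big)e_i\,m,\qquad g_t:=(1-\delta)\lambda_t+\delta\varrho_t.
\]
By construction, $g_t$ has the same mass, mean and energy as $M$. Further,
\[
\Big|\int e_i\,(M-\lambda_t)\Big|\le C\Big(h^2+\int_{|v|>R}|v|^2d\mu_t\Big).
\]
The curve $\mu_t$ is narrowly continuous with constant energy, hence continuous in $W_2$. So the last integral tends to zero as $R\to\infty$, uniformly in $t$. Since $|e_i|m\le CM$, we have
\begin{equation}\label{eq:background}
\tfrac12M\le\varrho_t\le\tfrac32M
\end{equation}
whenever $h$ is small and $R$ is large, depending on $\delta$. We assume this from now on. Then $g_t\in\cP$ is a continuous positive density.

For $\varphi\in L^2(m)$, put $\psi:=\big(G_h*(\varphi-\Pi\varphi)\big)\circ T$. Then $\int\varphi g_t-(1-\delta)\int\psi\,d\mu_t$ does not depend on $t$. Because $h<1$ and $T$ has bounded range, $\|\psi\|_{C^2}\le C_{h,R}\|\varphi-\Pi\varphi\|_{L^2(m)}$. So by \eqref{eq:V}, the time derivative of $\int\varphi g_t$ is
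\begin{equation}\label{eq:gdot}
\dot g_t(\varphi):=\frac{1-\delta}2\iint V_t\cdot q_\psi\,|z|^\gamma d\mu_t\,d\mu_{t*},\qquad|\dot g_t(\varphi)|\le C_{h,R}\,a_t\|\varphi-\Pi\varphi\|_{L^2(m)}.
\end{equation}

\smallskip
\emph{Step 2: a bound uniform in $R$.}
Fix $t$ and drop it from the notation. Let $\varphi\in L^2(m)$ satisfy $\Pi\varphi=0$, $q_\varphi\in L^2_{loc}$ and $\cE^0_g(\varphi)<\infty$. We claim that
\begin{equation}\label{eq:far}
\cE^0_\mu(\psi)\le C_{\delta,h}\big(\cE^0_g(\varphi)+\|\varphi\|^2_{L^2(m)}\big),
\end{equation}
with a constant independent of $R$. Define
\[
J(v):=\int G_h(Tv-w)\,\br w^\gamma\big(|\nabla\varphi(w)|^2+|w\times\nabla\varphi(w)|^2\big)\,dw.
\]
By the definition of $\lambda$ and Lemma \ref{lem:coercive}, $\int J\,d\mu\le C_\delta(\cE^0_g(\varphi)+\|\varphi\|^2_{L^2(m)})$. It therefore suffices to show that $\cE^0_\mu(\psi)\le C_h\int J\,d\mu$.

Let $u=\nabla\psi$. Both $T$ and convolution with $G_h$ commute with rotations, so
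\[
u(v)=DT(v)\,(G_h*\nabla\varphi)(Tv),\qquad v\times u(v)=\big(G_h*(w\times\nabla\varphi)\big)(Tv).
\]
We have $\int G_h(Tv-w)\br w^{|\gamma|}dw\le C\br v^{|\gamma|}$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:u1}
|u(v)|^2+|v\times u(v)|^2\le C\br v^{|\gamma|}J(v).
\end{equation}
Next, with $y=Tv$ and $y_*=Tv_*$, the inequality $|a-b|\le(a+b)|\log(a/b)|$ gives
\[
|G_h(y-w)-G_h(y_*-w)|\le\big(G_h(y-w)+G_h(y_*-w)\big)\,|z|\,\frac{|w-y|+|w-y_*|}{2h^2}.
\]
The same Cauchy--Schwarz argument and the Lipschitz bound on $DT$ then yield
\begin{equation}\label{eq:u2}
|u(v)-u(v_*)|^2\le C_h|z|^2\br v^{|\gamma|}\big(J(v)+J(v_*)\big)\qquad\text{for }|z|\le1.
\end{equation}

We now estimate $\iint|z|^\gamma|q_\psi|^2d\mu\,d\mu_*$. On $\{|z|\le1\}$ we use \eqref{eq:u2}, $|z|^{\gamma+4}\le1$, and symmetry. This bounds the integral by
\[
C_h\int\br v^{|\gamma|}\mu(|v_*-v|\le1)\,J(v)\,d\mu(v),
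\]
which is at most $C_h\int J\,d\mu$ by \eqref{eq:tail}.

On $\{|z|>1\}$ it suffices, by symmetry, to show that $\int_{|z|>1}|z|^\gamma|z\times u(v)|^2d\mu(v_*)\le CJ(v)$. There are two regions.
\begin{itemize}
\item Where $|z|\ge|v|/2$, the integrand is at most $C\br v^\gamma(|v\times u|^2+|v_*|^2|u|^2)$. We conclude by \eqref{eq:u1} and the energy bound.
\item Where $|z|<|v|/2$, the integrand is at most $C\br v^{(\gamma+2)_+}|u|^2$, and $|v_*|\ge|v|/2$. We conclude by \eqref{eq:u1} and \eqref{eq:tail}.
\end{itemize}
This proves \eqref{eq:far}.

\smallskip
\emph{Step 3: the sharp bound.}
Define
\[
a_{t,h}^2:=\frac12\iint\kappa(|z|/h)|V_t|^2|z|^\gamma d\mu_t\,d\mu_{t*},\qquad(a_t^R)^2:=\frac12\iint_{(B_R\times B_R)^c}|V_t|^2|z|^\gamma d\mu_t\,d\mu_{t*}.
\]
These integrals are taken over $v\neq v_*$. By dominated convergence,
\begin{equation}\label{eq:alimits}
\lim_{h\to0}\int_0^1a_{t,h}^2\,dt=\cA_0(\mu),\qquad\lim_{R\to\infty}\int_0^1(a_t^R)^2dt=0.
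\end{equation}
Let $\varphi$ be as in Step 2. On $B_R\times B_R$ we have $q_\psi=q_{G_h*\varphi}$. Since $\mathbf 1_{B_R}\mu_t\le T_\#\mu_t$ and $(1-\delta)\lambda_t\le g_t$, Lemma \ref{lem:gauss} gives
\[
\frac{(1-\delta)^2}2\iint_{B_R\times B_R}\frac{|z|^\gamma|q_\psi|^2}{\kappa(|z|/h)}\,d\mu_t\,d\mu_{t*}\le(1-\delta)^2\cE^0_{\lambda_t}(\varphi)\le\cE^0_{g_t}(\varphi).
\]
Split the integral in \eqref{eq:gdot} into $B_R\times B_R$ and its complement, and use \eqref{eq:far} on the complement. We obtain
\begin{equation}\label{eq:sharp}
|\dot g_t(\varphi)|\le a_{t,h}\,\cE^0_{g_t}(\varphi)^{1/2}+C_{\delta,h}\,a_t^R\big(\cE^0_{g_t}(\varphi)+\|\varphi\|_{L^2(m)}^2\big)^{1/2}.
\end{equation}

\smallskip
\emph{Step 4: the Boltzmann action.}
Let
\[
\mathsf n_\eps(t):=\sup\{\dot g_t(\varphi):\varphi\in C_c^\infty(\R^3),\ \cE^\eps_{g_t}(\varphi)\le1\}.
\]
This is measurable, since the supremum can be computed from a countable family of test functions. By \eqref{eq:dual}, $\cA_\eps(g)\le\int_0^1\mathsf n_\eps^2\,dt$.

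By \eqref{eq:background} we have $\cE^\eps_{g_t}\ge(\delta/2)^2\cE^\eps_M$. So Lemma \ref{lem:gap} gives $\|\varphi-\Pi\varphi\|_{L^2(m)}\le C/\delta$ for every competitor $\varphi$. In view of \eqref{eq:gdot}, it follows that $\mathsf n_\eps(t)\le C_{\delta,h,R}\,a_t$ for all $\eps$.

Fix $t$ with $a_t<\infty$. Choose $\eps_l\to0$ and competitors $\varphi_l$ with $\dot g_t(\varphi_l)\to\limsup_{\eps\to0}\mathsf n_\eps(t)$. Along a subsequence, $\varphi_l-\Pi\varphi_l\rightharpoonup\varphi$ in $L^2(m)$, where $\Pi\varphi=0$ and $\|\varphi\|_{L^2(m)}\le C/\delta$. By \eqref{eq:gdot}, $\dot g_t(\varphi_l)\to\dot g_t(\varphi)$. By Proposition \ref{prop:weak}, $\cE^0_{g_t}(\varphi)\le1$. Hence \eqref{eq:sharp} gives
\[
\limsup_{\eps\to0}\mathsf n_\eps(t)\le a_{t,h}+C_{\delta,h}\,a^R_t.
\]
By the reverse Fatou lemma,
\begin{equation}\label{eq:final}
\limsup_{\eps\to0}\cA_\eps(g)\le\int_0^1\big(a_{t,h}+C_{\delta,h}\,a_t^R\big)^2dt.
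\end{equation}

\smallskip
\emph{Step 5: choice of parameters.}
For $n\ge2$, take $\delta=1/n$, then $h\le1/n$ small, and then $R\ge n$ large. Statement (i) follows from \eqref{eq:alimits} and \eqref{eq:final}. Statement (ii) follows from \eqref{eq:background} and the bound
\[
W_p(\lambda_i,\mu_i)\le C_ph+\Big(\int_{|v|>R}|v|^pd\mu_i\Big)^{1/p}.
\]
For (iii) we may assume $\cH(\mu_1)<\infty$. Let $\mu^R$ be $\mu_1$ conditioned on $B_R$, and let $p_R=\mu_1(B_R^c)$. The entropy is convex and decreases under convolution, so
\[
\cH(\lambda_1)\le(1-p_R)\cH(\mu^R)+p_R\log\|G_h\|_\infty .
\]
The right side tends to $\cH(\mu_1)$ as $R\to\infty$. Also $\cH(\varrho_1)\le0$ by \eqref{eq:background}, so $\cH(g_1)\le(1-\delta)\cH(\lambda_1)$. Enlarging $R$ if necessary gives (iii).
\end{proof}

\section{Lower bound and proofs of the main results}\label{sec:lower}

\begin{prop}\label{prop:lower}
Suppose that Assumption \ref{ass:b} (i--ii) holds, and let $\eps_n\to0$. Let $\mu^n$ be curves in $\cP$ with $\sup_n\cA_{\eps_n}(\mu^n)<\infty$, such that $\mu^n_0$ converges narrowly to an element of $\cP$. Then a subsequence converges narrowly, at every time, to a curve $\mu$ in $\cP$ with $\cA_0(\mu)\le\liminf_n\cA_{\eps_n}(\mu^n)$.
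\end{prop}

\begin{proof}
Pass to a subsequence which realizes the lower limit. Let $\varphi\in C_c^\infty(\R^3)$, and put
\[
E_\eps(v,v_*):=\frac14|z|^\gamma\int b_\eps|\onab\varphi|^2d\sigma,\qquad E_0(v,v_*):=\frac12|z|^\gamma|q_\varphi|^2,
\]
both set to zero on the diagonal. The bound $\Lambda(a,b)\le(a+b)/2$ and the invariance of $|\onab\varphi|$ under the collision involution give $\cE^\eps_\nu(\varphi)\le\iint E_\eps\,d\nu\,d\nu_*$ for every $\nu$. By \eqref{eq:basic},
\begin{equation}\label{eq:Eeps}
0\le E_\eps\le C_\varphi\min(|z|^{\gamma+4},|z|^{\gamma+2})\qquad\text{for all }\eps\ge0.
\end{equation}
So the functions $t\mapsto\int\varphi\,d\mu_t^n$ are uniformly $\frac12$-H\"older continuous. The energy bound gives tightness. Hence a subsequence converges at every time to a narrowly continuous curve $\mu$ with bounded second moments.

For bounded $|z|$ we have $\onab\varphi=\theta\,e\cdot\nabla_S\Phi(\omega)+O(\theta^2)$, where $e$ is the unit tangent vector at $\omega$ pointing towards $\sigma$. Assumption \ref{ass:b} (i--ii) gives $\int\theta^3b_\eps\,d\sigma\to0$, and therefore
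\[
\frac14\int b_\eps|\onab\varphi|^2d\sigma\to2|\nabla_S\Phi|^2=\frac12|q_\varphi|^2,
\]
uniformly for bounded $|z|$. Since $-4<\gamma<0$, the bound in \eqref{eq:Eeps} vanishes as $z\to0$ and is $o(|z|^2)$ at infinity. Thus $E_0$ is continuous, and $E_\eps/\br z^2\to E_0/\br z^2$ uniformly. It follows that
\[
\limsup_n\cE^{\eps_n}_{\mu^n_t}(\varphi)\le\cE^0_{\mu_t}(\varphi).
\]
By \eqref{eq:Eeps} and the reverse Fatou lemma we can pass to the limit in \eqref{eq:dual}. This gives the bound on $\cA_0(\mu)$. Finally, Lemma \ref{lem:moments}(i) shows that $\mu_t\in\cP$ for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
Part (i) is Proposition \ref{prop:lower}, applied to almost minimizing curves. In (ii), if $\cW_0(\mu_0,\mu_1)=\infty$, take $\mu_i^\eps=\mu_i$. Otherwise, apply Proposition \ref{prop:upper} to a minimizing sequence of Landau curves. We obtain $\nu_i^n\in\cP$ with $\nu_i^n\to\mu_i$ in $W_2$ and
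\begin{equation}\label{eq:recovery}
\limsup_{n\to\infty}\limsup_{\eps\to0}\cW_\eps(\nu_0^n,\nu_1^n)\le\cW_0(\mu_0,\mu_1).
\end{equation}
Set $\mu_i^\eps=\nu_i^{n(\eps)}$, where $n(\eps)\to\infty$ slowly enough, and use part (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
On a compact subset of $\cP_*$, the $k$-th moment and $1/n(\cdot)$ are bounded. So Proposition \ref{prop:holder} applies there with a single $L$.

The segment $(1-t)\mu_0+t\mu_1$ is a continuous path in $\cP_*$. Cutting it into finitely many short pieces gives $\sup_\eps\cW_\eps(\mu_0,\mu_1)<\infty$. By Theorem \ref{thm:gamma}(i),
\[
\cW_0(\mu_0,\mu_1)\le\liminf_{\eps\to0}\cW_\eps(\mu_0,\mu_1)<\infty.
\]
By Proposition \ref{prop:upper}(ii), the measures in \eqref{eq:recovery} can be chosen to converge in $W_k$. For large $n$, Proposition \ref{prop:holder} then gives
\[
\cW_\eps(\mu_0,\mu_1)\le\cW_\eps(\nu_0^n,\nu_1^n)+C_L\sum_{i=0,1}W_k(\mu_i,\nu_i^n)^{s/2}.
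\]
Letting $\eps\to0$ and then $n\to\infty$ proves pointwise convergence.

By Proposition \ref{prop:holder} and the triangle inequality, the functions $\cW_\eps$ are equicontinuous on the compact set $\mathcal K\times\mathcal K$. Hence the convergence is uniform. The Gromov--Hausdorff distance between $(\mathcal K,\cW_\eps)$ and $(\mathcal K,\cW_0)$ is at most $\frac12\sup_{\mathcal K\times\mathcal K}|\cW_\eps-\cW_0|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:geo}]
Part (i) follows from Proposition \ref{prop:lower} and Theorem \ref{thm:uniform}.

For (ii), let $\nu^n$ be $o(1)$-minimizers of $J_{\eps_n}$. We have $\inf J_{\eps}\le\cH(\mu_0)$, and $\cH$ is bounded below on $\cP$. So $\cW_{\eps_n}(\mu_0,\nu^n)$ is bounded. We use Proposition \ref{prop:lower} and the narrow lower semicontinuity of $\cH$ on sets of bounded energy. They show that every subsequence has a further subsequence converging to some $\nu\in\cP$, with $J_0(\nu)\le\liminf J_{\eps_n}(\nu^n)$.

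Conversely, let $(\mu_t)$ be any curve in $\cP$ of finite Landau action starting at $\mu_0$. Test $J_\eps$ with the measures $g_1^n$ of Proposition \ref{prop:upper}, and join $\mu_0$ to $g_0^n$ by Proposition \ref{prop:holder}. This gives
\[
\limsup_{\eps\to0}\,\inf J_\eps\le\cH(\mu_1)+\frac{\cA_0(\mu)}{2\tau}.
\]
Hence $\limsup_{\eps\to0}\inf J_\eps\le\inf J_0$, and the claim follows.
\end{proof}

\appendix

\section{Additional lemmas}

\begin{lemma}[moments along Landau curves]\label{lem:moments}
Let $(\mu_t)$ be a narrowly continuous curve of probability measures, with bounded second moments and $\cA_0(\mu)<\infty$.
\begin{enumerate}[(i)]
\item The mean and the energy of $\mu_t$ are constant.
\item If $\gamma\le-2$ and $\int|v|^4d\mu_0<\infty$, then $\sup_t\int|v|^4d\mu_t<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For the mean, apply \eqref{eq:V} to cutoffs of $v_i$ at scale $R$. Their gradients are bounded and Lipschitz uniformly in $R$, and $q_\varphi\to0$ pointwise. So dominated convergence applies.

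For the energy, note that a radial function $\varphi=\xi(|v|^2)$ satisfies
\begin{equation}\label{eq:radial}
q_\varphi=2\big(\xi'(|v|^2)-\xi'(|v_*|^2)\big)\,v\times v_*,\qquad|v\times v_*|\le|v|\min(|z|,|v_*|).
\end{equation}
Take $\xi(y)=R^2\chi(y/R^2)$, with $\chi$ as in Section \ref{sec:upper}. Then $\xi'(|v|^2)$ is bounded and Lipschitz in $v$, uniformly in $R\ge1$. Hence $|z|^\gamma|q_\varphi|^2\le C\br v^2\br{v_*}^2$, and $q_\varphi\to0$ pointwise as $R\to\infty$. We conclude again by \eqref{eq:V} and dominated convergence.

(ii) Take $\xi(0)=0$ and $\xi'(y)=\min(y,R^2)$. Then $\varphi-R^2|v|^2$ is bounded, with bounded Lipschitz gradient. So \eqref{eq:V} holds for $\varphi$, by part (i). The function $\eta(v)=\min(|v|,R)$ is $1$-Lipschitz, and $\eta^2|v|^2\le2\varphi$. By \eqref{eq:radial} and $-4<\gamma\le-2$,
\[
|z|^\gamma|q_\varphi|^2\le4(\eta+\eta_*)^2|z|^{\gamma+2}|v\times v_*|^2\le4(\eta+\eta_*)^2\br v^2\br{v_*}^2.
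\]
Thus $y(t):=1+\int\varphi\,d\mu_t$ satisfies $|\dot y|\le Ca_t\sqrt y$, with $C$ independent of $R$. Integrate in time and let $R\to\infty$.
\end{proof}

\begin{lemma}[coercivity from a background]\label{lem:coercive}
Let $\delta\in(0,\frac12]$, and let $\lambda$ be a probability density with $\int|v|^2\lambda\le6$. Let $g\ge(1-\delta)\lambda+\frac\delta2M$. If $\varphi\in L^2(m)$ and $q_\varphi\in L^2_{loc}$, then $\varphi\in H^1_{loc}$ and
\[
\int\br v^\gamma\big(|\nabla\varphi|^2+|v\times\nabla\varphi|^2\big)\lambda\,dv\le C_\delta\big(\cE^0_g(\varphi)+\|\varphi\|_{L^2(m)}^2\big).
\]
\end{lemma}

\begin{proof}
Fix a radial $p\in C_c^\infty(B_1)$ with $\int p\,v\otimes v\,dv=I$. In the sense of distributions in $v$,
\[
\int p(v_*)\,v_*\times q_\varphi\,dv_*=2\nabla\varphi(v)-\int p(v_*)\,v_*\times\big((v-v_*)\times\nabla\varphi(v_*)\big)\,dv_*.
\]
The last integral is affine in $v$. After an integration by parts, its coefficients are bounded by $C\|\varphi\|_{L^2(B_1)}$. Hence $\varphi\in H^1_{loc}$. Since $g\ge c\delta$ on $B_1$, we also get
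\begin{equation}\label{eq:localH1}
\|\nabla\varphi\|^2_{L^2(B_1)}\le C\iint_{B_1\times B_1}|q_\varphi|^2+C\|\varphi\|_{L^2(B_1)}^2\le C_\delta\big(\cE^0_g(\varphi)+\|\varphi\|^2_{L^2(m)}\big).
\end{equation}
For every vector $u$ we have $|u|^2+|v\times u|^2\le C\int_{B_1}|(v-v_*)\times u|^2dv_*$. For $v_*\in B_1$ we have $\br v^\gamma\le C|z|^\gamma$ and $|z|\le C\br v$, so
\[
\br v^\gamma|z\times\nabla\varphi(v)|^2\le C|z|^\gamma|q_\varphi|^2+C\br v^2|\nabla\varphi(v_*)|^2.
\]
Integrate this against $\lambda(v)\mathbf 1_{B_1}(v_*)$, which is at most $C_\delta\,gg_*$, and use \eqref{eq:localH1}.
\end{proof}

\end{document}
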